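\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cG{\mathcal{G}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Birkhoff sums of slowly mixing dynamical systems\\ are regenerative up to a polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the Birkhoff sums of a H\"older observable of a Pomeau--Manneville map with a concatenation of independent, identically distributed finite paths, so that the two processes stay within $O((\log n)^6)$ of each other almost surely. The observable may be vector valued and the intermittency parameter is arbitrary, so the Gaussian, stable and infinite measure regimes are all covered. The same holds for Young towers whose return time has a moment of some positive order, and for the periodic Lorentz flow with infinite horizon.

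The main tool is a strong Gaussian approximation in which the Gaussian sequence is independent of the long excursions. As an application, we compute persistence exponents for intermittent maps.
\end{abstract}

\noindent{\it Keywords:} Strong invariance principle, regeneration, intermittency, Young tower, Lorentz gas.

\smallskip
\noindent{\it MSC:} 60F15, 60K05, 37A50, 37D25.

\section{Introduction and statement of results}

The orbits of an intermittent map alternate between chaotic motion and long laminar phases. The standard example is the family of Liverani, Saussol and Vaienti \cite{LSV}: for $\gamma>0$,
\begin{equation}\label{eq:LSV}
f(x)=\begin{cases}x(1+2^\gamma x^\gamma),&0\le x\le 1/2,\\ 2x-1,&1/2<x\le 1.\end{cases}
\end{equation}
Let $\tau$ be the first return time to $Y=\,]1/2,1]$. The induced map $F=f^\tau$ preserves an absolutely continuous probability measure $\mu_Y$, and
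\begin{equation}\label{eq:tail}
\mu_Y(\tau>n)\sim c_\gamma n^{-1/\gamma},\qquad c_\gamma>0 .
\end{equation}
The corresponding $f$-invariant measure $\mu$ is finite exactly when $\gamma<1$. An \emph{excursion} is a piece of orbit between two consecutive visits to $Y$. For a H\"older continuous $\varphi\colon[0,1]\to\bR^d$, put
\[
S_n=\sum_{k=0}^{n-1}\varphi\circ f^k .
\]

Suppose that $\gamma<1/2$, $d=1$ and $\int\varphi\,d\mu=0$. Melbourne and Nicol \cite{MN} proved the almost sure invariance principle (ASIP), which approximates $S_n$ by a Brownian motion $W_n$. Adapting the method of Berkes, Liu and Wu \cite{BLW}, Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM1} obtained
\begin{equation}\label{eq:CDKM}
S_n-W_n=o\bigl(n^\gamma(\log n)^{\gamma+\eps}\bigr)\quad\text{a.s., for every }\eps>0,
\end{equation}
and showed that one cannot take $\eps=0$. They later treated invertible systems \cite{CDKM3}, and reached $O((\log n)^2)$ when the return times have exponential tails \cite{CDKM2}. Vector valued observables are considered in \cite{G10,FV}, with errors not below $n^{1/4}$.

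For $\gamma\ge1/2$ the usual ASIP fails in general. The limit laws involve a nonstandard normalization, stable processes \cite{G04,MZ} or, in infinite measure, Mittag-Leffler random variables \cite{Tho14}. Most results in this range are distributional. An exception is the almost sure result of B\'alint and Terhesiu \cite{BT} for the Lorentz gas with infinite horizon, which is analogous to $\gamma=1/2$.

The question behind all these theorems is how close $S_n$ is to a sum of independent random variables. The optimality of \eqref{eq:CDKM} does not settle it: it only reflects that Brownian motion has no laminar phases. A more natural comparison is with the following processes, which include the renewal model of intermittency of Gaspard and Wang \cite{GW} and the L\'evy walks of the physics literature.

\begin{defn}
A \emph{cycle} is a pair $(\ell,\zeta)$, where $0<\ell<\infty$ and $\zeta\colon[0,\ell]\to\bR^d$ is c\`adl\`ag with $\zeta(0)=0$. Let $(\ell_j,\zeta_j)_{j\ge0}$ be independent random cycles, identically distributed for $j\ge1$. Put $T_{-1}=0$ and $T_j=\ell_0+\dots+\ell_j$. We call
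\[
Z_t=\sum_{i<j}\zeta_i(\ell_i)+\zeta_j(t-T_{j-1}),\qquad T_{j-1}\le t<T_j,
\]
a \emph{cumulative process}.
\end{defn}

The symbolic dynamics of $F$ is known to regenerate \cite{La,Be,Z09,K18}, and this is the starting point of \cite{CDKM1}. So if $\varphi$ is constant on $Y$ and on its complement, say, then $S_n$ is exactly a cumulative process. A general H\"older observable depends on the whole itinerary and does not regenerate. Replacing it by a locally constant one leaves a remainder which is typically as large as the square root of the number of excursions. We remove this loss.

\begin{thm}\label{thm:main}
Let $\gamma>0$, let $\varphi\colon[0,1]\to\bR^d$ be H\"older continuous, and consider $(S_n)$ on $(Y,\mu_Y)$. There are a cumulative process $Z$ with integer $\ell_j$, and constants $C,c>0$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The processes $S$ and $Z$ can be coupled so that
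\[
S_n=Z_n+O\bigl((\log n)^6\bigr)\quad\text{almost surely.}
\]
This remains true if $\mu_Y$ is replaced by any absolutely continuous probability measure on $[0,1]$.
\item For every $n\ge2$ and $q\ge\max\{2,\log n\}$, they can be coupled so that
\[
\Bigl\|\max_{k\le n}|S_k-Z_k|\Bigr\|_q\le Cq^5 .
\]
\item On the probability space of $Z$ there is a point $x'$ with law $\mu_Y$ such that each interval $[T_{j-1},T_j[$ consists of $\nu_j$ complete excursions of $x'$, and
\[
|\zeta_j(u)-S_u(f^{T_{j-1}}x')|\le C\nu_j,\qquad u=0,\dots,\ell_j .
\]
The triples $(\ell_j,\zeta_j,\nu_j)$ are independent, and identically distributed for $j\ge1$. Moreover $\bE e^{c\nu_j}<\infty$ and $\bP(\ell_1>t)\sim\bE(\nu_1)\,\mu_Y(\tau>t)$.
\end{enumerate}
\end{thm}

By (a), an almost sure property of $(S_n)$ which is insensitive to errors of order $(\log n)^6$ is a property of sums of independent cycles. In particular, above this order $S$ and $Z$ satisfy the ASIP with the same rates. By (b), events of polynomially small probability transfer as well. Part (c) says that a cycle is a short string of true excursions with a bounded correction per excursion. For Lipschitz observables the approximation is a renewal--reward process.

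\begin{cor}\label{cor:reward}
Suppose that $\gamma<1$ and that $\varphi$ is Lipschitz. Then $\eta_j=\zeta_j(\ell_j)-\varphi(0)\ell_j$ has an exponential moment, and in the coupling of Theorem~\ref{thm:main}(a),
\[
S_n=\varphi(0)\,n+\sum_{j\ge1\colon T_j\le n}\eta_j+O\bigl((\log n)^6\bigr)\quad\text{almost surely.}
\]
\end{cor}

The next consequence needs a subpolynomial error, so it is out of reach of \eqref{eq:CDKM} even when $\gamma<1/2$.

\begin{cor}\label{cor:pers}
Suppose that $\gamma<1$ and that $\varphi$ is real valued and Lipschitz, with $\int\varphi\,d\mu=0$ and $\varphi(0)\neq0$. Then
\[
\mu_Y\Bigl(\max_{k\le n}S_k\le(\log n)^6\Bigr)=n^{-\beta+o(1)},\qquad
\beta=\begin{cases}1/2,&\gamma\le1/2,\\ 1-\gamma,&\gamma>1/2,\ \varphi(0)>0,\\ \gamma,&\gamma>1/2,\ \varphi(0)<0.\end{cases}
\]
\end{cor}

\begin{rmk}
Little about \eqref{eq:LSV} is used. Theorem~\ref{thm:gen} gives the same approximation for nonuniformly expanding and hyperbolic systems, without assuming mixing or integrability of the return time. It also applies to the Lorentz flow with infinite horizon (Corollary~\ref{cor:lorentz}).
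\end{rmk}

\begin{rmk}
We do not claim that the exponent $6$ is optimal. The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} suggests that $O(\log n)$ is possible.
\end{rmk}

In Section~\ref{sec:red} we reduce the problem to a Bernoulli shift. Section~\ref{sec:gauss} contains the main tool, a conditional Gaussian approximation. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:gen} treats general systems.

The letter $C$ denotes constants which may change from line to line and do not depend on $n$ or $q$. All random variables take values in standard Borel spaces. We enlarge probability spaces, and glue couplings along a common marginal, whenever needed.

\section{Reduction to a Bernoulli shift}\label{sec:red}

\subsection{Outline}

We cut the itinerary of $F$ into independent words. The increment of the pair (time, Birkhoff sum) over a word is then the sum of two terms: a function of that word, which may be heavy tailed, and a bounded H\"older function of the whole sequence of words.

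\subsection{Basic properties of excursions}\label{sec:basic}

Let $\alpha$ be the partition of $Y$ into the intervals on which $\tau$ is constant. Its elements are called \emph{letters}. A point $x$ is determined by its itinerary $a_0a_1\cdots$, where $F^kx\in a_k$. Under $\mu_Y$ the itinerary is stationary, and we extend it to $a=(a_k)_{k\in\bZ}$. Shifts are denoted by $\sigma$.

Interpolate $S_t$ linearly between integers, and put $\tau(a)=\tau(x)$ and $V(a,t)=S_{\min\{t,\tau(x)\}}(x)$. Then $(S_t)$ is obtained by running the paths $V(\sigma^ka,\cdot)$, $k=0,1,\dots$, one after another, the $k$-th for time $\tau(\sigma^ka)$. There are $K\ge1$ and $\lambda\in\,]0,1[$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item Each letter has positive probability. There is a version $p(b\,|\,z)$ of the conditional probability $\bP(a_0=b\mid (a_1,a_2,\dots)=z)$ such that $p(b\,|\,z)\le e^{K\lambda^r}p(b\,|\,z')$ whenever the first $r\ge0$ letters of $z$ and $z'$ agree.
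\item $\tau\ge1/K$. Each path $V(a,\cdot)$ is $K$-Lipschitz, starts at $0$ and is constant after $\tau(a)$.
\item There is $D\colon\alpha\to[1,\infty[$, with $\bE D(a_0)^\eps<\infty$ for some $\eps>0$, such that
\[
|\tau(a)-\tau(a')|+\sup_t|V(a,t)-V(a',t)|\le D(a_0)\lambda^r
\]
whenever $r\ge0$ and $a_i=a'_i$ for $|i|\le r$.
\end{enumerate}
Property (H1) is standard: $F$ has full branches, uniform expansion and bounded distortion, and the logarithm of its invariant density is Lipschitz \cite{Y99}. For (H3), if the itineraries of $x$ and $x'$ agree up to index $r$, then $|f^jx-f^jx'|\le|Fx-Fx'|\le2^{-r}$ for $j\le\tau(x)$. So we can take $D=C\tau$, by \eqref{eq:tail}.

Until the end of Subsection~\ref{sec:theproof} we use only (H1)--(H3). In particular $\tau$ may be real valued, and $\tau$ and $V$ may depend on the past.

\subsection{Cuts}

The next two lemmas are a version of the regeneration scheme of Lalley \cite{La}, Berbee \cite{Be}, and Comets, Fern\'andez and Ferrari \cite{CFF}. Each will be used twice.

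Let $(\omega_i)_{i\in\bZ}$ be iid, and let $R_i=R(\omega_i)$ be nonnegative integers. We call $R$ a \emph{radius} if $R_0$ has an exponential moment and $\bP(R_0=0)>0$. An integer $k$ is a \emph{cut} if none of the intervals $[i-R_i,i+R_i]$ contains both $k-1$ and $k$.

\begin{lemma}\label{lem:cuts}
Let $R$ be a radius. Then almost surely there are infinitely many cuts in both directions. Let $k_1<k_2<\cdots$ be the positive ones. The blocks $(\omega_i)_{k_j\le i<k_{j+1}}$, $j\ge1$, are iid and independent of $(k_1,(\omega_i)_{i<k_1})$. Both $k_1$ and $k_2-k_1$ have an exponential moment.
\end{lemma}

\begin{proof}
Write $\pi(r)=\bP(R_0\le r)$. The origin is a cut with probability $\prod_{r\ge0}\pi(r)^2>0$, so the first claim follows from the ergodic theorem.

If $k$ is a cut, then the earlier cuts are determined by $(\omega_i)_{i<k}$ and the later ones by $(\omega_i)_{i\ge k}$. The event $\{k_j=k\}$ is the intersection of an event in $\sigma(\omega_i\colon i<k)$ with $\{R_i\le i-k\text{ for all }i\ge k\}$. Given this event and the past, the law of $(\omega_{k+i})_{i\ge0}$ is therefore always the same. This proves the second claim.

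Finally,
\[
\bP(n\text{ is a cut}\mid 0\text{ is a cut})=\prod_{i=0}^{n-1}\pi\bigl(\min\{i,n-1-i\}\bigr)
\]
converges exponentially fast to a positive limit. By Kendall's renewal theorem \cite[Thm.~15.1.1]{MT}, this is equivalent to an exponential moment for $k_2-k_1$. The stationary delay $k_1$ then has one too.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $B$ be countable. For $z\in B^\bZ$, let $\pi_z$ be a probability measure and let $\pi_{z,0}\le\pi_{z,1}\le\dots\le\pi_z$ be measures. Assume that $\pi_{z,r}$ depends only on $(z_i)_{|i|\le r}$ and has mass at least $1-\delta_r$, where $\delta_0<1$ and $\delta_r$ decreases exponentially.

Let $\omega$ be uniform on $[0,1]^2$. There are a radius $R(\omega)$ and a random variable $\Phi(\omega,z)$ with law $\pi_z$ which depends on $z$ only through $\pi_{z,0},\dots,\pi_{z,R(\omega)}$. If each $\pi_{z,r}$ is carried by a set $B_r$ increasing with $r$, then $\Phi\in B_{R(\omega)}$ almost surely.
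\end{lemma}

\begin{proof}
Write $\omega=(u,u')$ and $R=\min\{r\colon u<1-\delta_r\}$. Let $r\le R$ be the first index for which the mass of $\pi_{z,r}$ exceeds $u$. Use $u'$ to sample $\Phi$ from $\pi_{z,r}-\pi_{z,r-1}$, normalized, where $\pi_{z,-1}=0$.
\end{proof}

\subsection{Construction of the words}

\begin{prop}\label{prop:words}
There are a constant $D_0$ and random integers $0<k_1<k_2<\cdots$ such that:
\begin{itemize}
\item the words $w_j=a_{k_j}\cdots a_{k_{j+1}-1}$, $j\ge1$, are iid and independent of $\cP=(k_1,(a_k)_{k<k_1})$;
\item $k_1$ and $k_2-k_1$ have an exponential moment;
\item $D(a_k)\le D_0\lambda^{-t/2}$ whenever $t\ge0$ and $k=k_j+t$ or $k=k_j-1-t$ for some $j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\rho(b)=\min\{r\ge0\colon D(b)\le D_0\lambda^{-r/2}\}$, with $D_0$ so large that $\bP(\rho(a_0)=0)>0$. By (H3), $\rho(a_0)$ has an exponential tail. Put $\pi_z=p(\cdot\,|\,z_1,z_2,\dots)$ and
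\[
\pi_{z,r}(b)=\mathbf 1_{\{\rho(b)\le r\}}\inf\{p(b\,|\,z')\colon z'_i=z_i\text{ for }1\le i\le r\}.
\]
By (H1), the mass of $\pi_{z,r}$ is at least
\[
e^{-K\lambda^r}\max\bigl\{e^{-K}\bP(\rho(a_0)=0),\ 1-e^K\bP(\rho(a_0)>r)\bigr\},
\]
so Lemma~\ref{lem:sample} applies.

Given $a$, draw the variables $\omega_i$ independently, $\omega_i$ being uniform conditioned on $\Phi(\omega_i,\sigma^ia)=a_i$. Then $\omega_i$ is uniform and independent of $(a_j,\omega_j)_{j>i}$, so the $\omega_i$ are iid. Moreover $a_i$ is a function of $\omega_i,a_{i+1},\dots,a_{i+R_i}$, and $\rho(a_i)\le R_i$. Reading from right to left, the letters between two cuts are functions of the $\omega_i$ between these cuts. Lemma~\ref{lem:cuts} gives the first two claims. The third holds because $\rho(a_k)\le R_k\le t$.
\end{proof}

The proposition remains true, with the same $D_0$, if we keep only $k_1,k_{1+L},k_{1+2L},\dots$. We do so, for an integer $L$ to be fixed in Section~\ref{sec:proof}. Let $\cA$ be the countable set of words that have positive probability.

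A word placed inside a sequence of letters has a \emph{duration} and a \emph{path}, obtained by running its excursions in order. We keep the path constant after its end.

\begin{lemma}\label{lem:osc}
Suppose that two sequences contain $w\in\cA$ at the same place and agree on $s\ge0$ further letters on both sides. Then the two durations of $w$, and the two paths in the uniform norm, differ by at most $C_0\lambda^s$, where $C_0$ does not depend on $L$. The same holds, with $s=0$, for the initial word $a_0\cdots a_{k_1-1}$ and two sequences which agree with $a$ at all $k<k_1$.
\end{lemma}

\begin{proof}
Consider a letter of $w$ which is separated from the nearest end of $w$ by $t$ letters. By (H3), its excursion changes by at most $D_0\lambda^{-t/2}\lambda^{t+s}$. The sum of these bounds is at most $\delta=2D_0\lambda^s/(1-\lambda^{1/2})$. So the durations differ by at most $\delta$. Matching the excursions one by one, each point of one path is within $\delta$ of a point of the other path whose time differs by at most $\delta$. By (H2), the uniform distance is at most $(1+K)\delta$. For the initial word, count $t$ from its right end.
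\end{proof}

Fix a reference letter. Let $\bar\tau(w)$ and $\bar V(w,\cdot)$ be the duration and the path of $w$ when all other letters equal the reference letter, and put
\[
H(w)=\bigl(\bar\tau(w),\bar V(w,\bar\tau(w))\bigr)\in\bR^{1+d}.
\]
Complete $(w_i)_{i\ge1}$ to an iid sequence $\mathbf w=(w_i)_{i\in\bZ}$, independent of $\cP$. Let $X_i\in\bR^{1+d}$ be the duration and the displacement of $w_i$ in the concatenation of $\mathbf w$.

We call a function of a two-sided sequence \emph{H\"older} if it is bounded and changes by at most $C\lambda^r$ when the coordinates with $|i|\le r$ are kept. By Lemma~\ref{lem:osc},
\begin{equation}\label{eq:X}
X_i=H(w_i)+g(\sigma^i\mathbf w),
\end{equation}
where $g$ is H\"older with constant $C_0$. For $i\ge1$, the true increment of $(t,S_t)$ over $w_i$ differs from $X_i$ by at most $C\lambda^{i}$.

\section{Conditional Gaussian approximation}\label{sec:gauss}

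In this section we approximate conditionally centred sums by a Gaussian random walk which is \emph{independent of the conditioning variables}. No assumption is made on the covariances. The dimension $d$ is arbitrary.

The first lemma treats independent summands. Bounding a transport distance along an Ornstein--Uhlenbeck interpolation is an idea of Otto and Villani \cite{OV}, developed for normal approximation in \cite{LNP,Bo,FK}. The dyadic decomposition is that of \cite{KMT}. We let each dyadic scale relax at its own speed.

We use the superposition principle \cite[Thm.~8.2.1]{AGS}. Suppose that $(m_t)_{0\le t\le T}$ is a weakly continuous family of probability measures on a Euclidean space, that $\partial_tm_t+\operatorname{div}(v_tm_t)=0$, and that $\iint|v_t|^2\,dm_t\,dt<\infty$. Then there is a random absolutely continuous curve $y_t$, with marginals $m_t$, such that $\dot y_t=v_t(y_t)$ for almost every $t$.

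\begin{lemma}\label{lem:OU}
Let $(\vartheta_i,\xi_i)_{0\le i<2^J}$ be iid, with $\xi_i\in\bR^d$, $|\xi_i|\le M$ and $\bE(\xi_i\mid\vartheta_i)=0$. Let $\Sigma=\Cov\xi_0$ and $q\ge\max\{2,\log 2^J\}$. There are iid $\cN(0,\Sigma)$ vectors $N_i$, independent of $\vartheta=(\vartheta_i)$, such that
\[
\Bigl\|\max_{k\le2^J}\Bigl|\sum_{i<k}(\xi_i-N_i)\Bigr|\Bigr\|_q\le CMq^4 ,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $M=1$ and $\vartheta_i\in[0,1]$.

\smallskip\noindent\emph{Haar coordinates.}
For a dyadic interval $I\subset[0,2^J[$ with $|I|\ge2$, let $h_I$ be $1$ on the left half of $I$, $-1$ on the right half and $0$ elsewhere. Intervals of equal length form a \emph{level}. Add the function $h_*=1$, with $|*|=2^J$, as a level of its own. There are $J+1\le2q$ levels. For a sequence $y$, put $\hat y(I)=\sum_ih_I(i)y_i$, so that $y_i=\sum_Ih_I(i)\hat y(I)/|I|$. At most one interval per level contributes to a given partial sum. Hence
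\begin{equation}\label{eq:haar}
\max_k\Bigl|\sum_{i<k}y_i\Bigr|\le|\hat y|_*:=\sum_{\text{levels}}\ \max_{I\text{ in the level}}|\hat y(I)| .
\end{equation}

\smallskip\noindent\emph{The interpolation.}
Let $\kappa=q(J+1)$. For $t\ge0$, let the $G_t(I)$ be independent centred Gaussian vectors, independent of $(\vartheta,\xi)$, with covariances
\[
C_t(I)=|I|\bigl(1-e^{-2t/|I|}\bigr)\Sigma+\kappa\,\mathrm{Id},
\qquad\text{and let}\qquad
Y_t(I)=e^{-t/|I|}\hat\xi(I)+G_t(I).
\]
Then $Y_0=\hat\xi+G_0$. As $t\to\infty$, the law of $(\vartheta,Y_t)$ converges to that of $(\vartheta,\hat N+G_0)$, where $\vartheta$, $N$ and $G_0$ are independent and $N$ is iid $\cN(0,\Sigma)$. Also $\|\,|G_0|_*\|_q\le C(J+1)\sqrt{\kappa q}\le Cq^{5/2}$. So it is enough to couple these two laws, keeping $\vartheta$ fixed, at $L^q$ distance $Cq^4$ in the norm $|\cdot|_*$.

\smallskip\noindent\emph{The velocity.}
Fix $t$ and put
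\[
\chi_i=\sum_Ih_I(i)e^{-t/|I|}C_t(I)^{-1}G_t(I).
\]
The covariance $Q$ of $\chi_i$ does not depend on $i$. Since $e^{2t/|I|}C_t(I)\ge2t\Sigma+\kappa\,\mathrm{Id}$,
\begin{equation}\label{eq:Q}
Q=\sum_{I\colon h_I(i)\ne0}e^{-2t/|I|}C_t(I)^{-1}\le(J+1)(2t\Sigma+\kappa\,\mathrm{Id})^{-1}.
\end{equation}
Set
\[
z_i=\langle\xi_i,\chi_i\rangle,\quad s_i^2=\langle\xi_i,Q\xi_i\rangle,\quad
\Lambda_i=e^{-z_i-s_i^2/2},\quad \Theta_i=\xi_i(1-\Lambda_i)-\Sigma\chi_i .
\]
Let $Y^{(i)}_t$ be $Y_t$ with $\xi_i$ replaced by $0$. It is a translate of $Y_t$, and $\Lambda_i$ is the Gaussian likelihood ratio of this translation. So for bounded measurable $\psi$,
\[
\bE\bigl(\xi_i\Lambda_i\psi(\vartheta,Y_t)\bigr)=\bE\bigl(\xi_i\psi(\vartheta,Y_t^{(i)})\bigr)=0,
\]
where the last equality uses $\bE(\xi_i\mid\vartheta_i)=0$. For a smooth compactly supported $\phi$,
\[
\frac{d}{dt}\bE\phi(\vartheta,Y_t)=\sum_I\Bigl(-|I|^{-1}e^{-t/|I|}\,\bE\langle\hat\xi(I),\nabla_I\phi\rangle+e^{-2t/|I|}\,\bE\tr(\Sigma\nabla_I^2\phi)\Bigr).
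\]
In the first term we may replace each $\xi_i$ by $\xi_i(1-\Lambda_i)$. In the second we integrate by parts and use $\hat\chi(I)=|I|e^{-t/|I|}C_t(I)^{-1}G_t(I)$. This gives
\begin{equation}\label{eq:vel}
\frac{d}{dt}\bE\phi(\vartheta,Y_t)=\sum_I\bE\langle U_t(I),\nabla_I\phi(\vartheta,Y_t)\rangle,
\qquad U_t(I)=-|I|^{-1}e^{-t/|I|}\hat\Theta(I).
\end{equation}

\smallskip\noindent\emph{Moments of the velocity.}
By \eqref{eq:Q} and $\Sigma\le\mathrm{Id}$,
\[
qs_i^2\le1,\qquad b_t:=q\,\bE s_i^2=q\tr(Q\Sigma)\le\frac{d\kappa}{2t+\kappa}.
\]
For fixed $\xi_i$, the variable $z_i$ is $\cN(0,s_i^2)$. So Taylor's formula and H\"older's inequality show that $z_i^2$, $(1-\Lambda_i)^2$ and $1-\Lambda_i-z_i$ have $L^q$ norm at most $Cqs_i^2$ with respect to $\chi_i$. Let $\bE_\xi$ denote integration over $\xi$ only. Since $\Sigma\chi_i=\bE_\xi(\xi_iz_i)$, we have $\bE_\xi\Theta_i=\bE_\xi(\xi_i(1-\Lambda_i-z_i))$. Minkowski's inequality now gives
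\[
\|\bE_\xi\Theta_i\|_q\le Cb_t,\qquad\|\bE_\xi|\Theta_i|^2\|_q\le Cb_t,\qquad\|\Theta_i\|_q\le C .
\]
Given $\chi$, the $\Theta_i$ are independent. We apply Rosenthal's inequality, whose constant is $O(q)$ \cite{JSZ}, conditionally on $\chi$. As $|I|^{1/q}\le e$,
\[
\|\hat\Theta(I)\|_q\le C\bigl(|I|b_t+q\sqrt{|I|b_t}+q\bigr)\le C\bigl(|I|b_t+q^2\bigr).
\]
Taking the maximum over a level costs a factor of at most $2^{J/q}\le e$. Therefore
\begin{equation}\label{eq:length}
\int_0^\infty\|\,|U_t|_*\|_q\,dt\le C\sum_{\text{levels}}\int_0^\infty e^{-t/|I|}\Bigl(\frac{\kappa}{2t+\kappa}+\frac{q^2}{|I|}\Bigr)dt\le Cq^4 .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
By \eqref{eq:vel}, the laws of $(\vartheta,Y_t)$ solve the continuity equation with velocity $0$ in $\vartheta$ and $\bE(U_t\mid\vartheta,Y_t)$ in the other coordinates. The superposition principle, Jensen's inequality and \eqref{eq:length} give a coupling of times $0$ and $T$ which keeps $\vartheta$ and has $L^q$ cost at most $Cq^4$. These couplings are tight, and a weak limit as $T\to\infty$ has the same properties.
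\end{proof}

For a H\"older function $G$ of an iid sequence, $|\Cov(G,G\circ\sigma^k)|\le C\lambda^{|k|/2}$. We write
\[
\Sigma(G)=\sum_{k\in\bZ}\Cov(G,G\circ\sigma^k).
\]

\begin{prop}\label{prop:cond}
Let $\omega=(\omega_i)_{i\in\bZ}$ be iid, $\theta_i=\theta(\omega_i)$ and $\theta=(\theta_i)_{i\in\bZ}$. Let $G$ be H\"older with $\bE(G\mid\theta)=0$, and put $\xi_i=G(\sigma^i\omega)$. In each of the following statements, $(N_i)_{i\ge1}$ is an iid $\cN(0,\Sigma(G))$ sequence independent of $\theta$.
\begin{enumerate}[label=(\alph*)]
\item For $n\ge2$ and $q\ge\max\{2,\log n\}$, one can choose $(N_i)$ so that
\[
\Bigl\|\max_{k\le n}\Bigl|\sum_{i=1}^k(\xi_i-N_i)\Bigr|\Bigr\|_q\le Cq^5 .
\]
\item One can choose $(N_i)$ so that $\sum_{i=1}^n(\xi_i-N_i)=O((\log n)^6)$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $m=\lceil q/|\log\lambda|\rceil$, so that $\lambda^m\le1/n$. Put $\tilde\xi_i=\bE(\xi_i\mid\omega_{i-m},\dots,\omega_{i+m})$. Then $|\xi_i-\tilde\xi_i|\le C/n$ and $\bE(\tilde\xi_i\mid\theta)=0$. Also $\tilde\Sigma=\Sigma(\tilde\xi_0)$ satisfies $|\tilde\Sigma-\Sigma(G)|\le Cm/n$.

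Next we create independence by conditioning on separating blocks, as in \cite{BLW}. The sum $B_j=\sum_{2mj<i\le2m(j+1)}\tilde\xi_i$ is a function of the two cells $\Omega_j$ and $\Omega_{j+1}$, where $\Omega_j=(\omega_i)_{2mj-m<i\le2mj+m}$. For $0\le r\le3$, let $\cG_r$ be generated by $\theta$ and by the cells $\Omega_j$ whose index modulo $3$ lies in $\{0,\dots,r-1\}$. If $j\equiv r\pmod 3$ and $0\le r\le2$, let
\[
P_j=\bE(\cdot\mid\cG_{r+1})-\bE(\cdot\mid\cG_r),\qquad M_j=P_j(B_{j-1}+B_j).
\]
Since $B_j=P_jB_j+P_{j+1}B_j$, the difference $B_j-M_j=P_{j+1}B_j-P_jB_{j-1}$ telescopes. So the partial sums of $(B_j)$ and $(M_j)$ differ by at most $Cm$. The $M_j$ are orthogonal, and hence $\sum_{r=0}^2\Cov M_r=6m\tilde\Sigma$.

Fix $r$. The triples $(\Omega_{j-1},\Omega_j,\Omega_{j+1})$, $j=3i+r$, are iid, and $M_j$ is a function of its triple. Let $\vartheta_j$ be the part of this triple which is known to $\cG_r$. These $\vartheta_j$ generate $\cG_r$, and $\bE(M_j\mid\vartheta_j)=0$ and $|M_j|\le Cm$. Apply Lemma~\ref{lem:OU} to $(\vartheta_{3i+r},M_{3i+r})_{0\le i<2^J}$, where $J\ge0$ is minimal with $6m2^J>n$. Realize the resulting Gaussian sequence $N^{(r)}$ as a function of these pairs and of a new independent uniform variable $u_r$.

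Then $N^{(r)}$ is measurable with respect to $\cG_{r+1}\vee\sigma(u_r)$, and independent of $\cG_r\vee\sigma(u_s\colon s<r)$. Consequently $\theta,N^{(0)},N^{(1)},N^{(2)}$ are independent. The vectors $N^{(0)}_i+N_i^{(1)}+N_i^{(2)}$ are iid $\cN(0,6m\tilde\Sigma)$, and their partial sums approximate those of $\xi$, at multiples of $6m$, within $Cmq^4$ in $L^q$.

Write these vectors as sums of $\tilde\Sigma^{1/2}N'_i$ over consecutive blocks of length $6m$, where the $N'_i$ are iid standard Gaussian and independent of $\theta$. Put $N_i=\Sigma(G)^{1/2}N_i'$. The oscillations inside the blocks cost $C(m+\sqrt{mq})$ in $L^q$. Changing the covariance costs $C\sqrt{nq}\,|\tilde\Sigma-\Sigma(G)|^{1/2}\le Cq$. This proves (a).

(b) For $j\ge0$, let $\omega^{(j)}$ equal $\omega$ on $I_j=[2^j,2^{j+1}[$ and consist of new independent copies elsewhere. The $\omega^{(j)}$ are independent. Replacing $\omega$ by $\omega^{(j)}$ changes the partial sums of $\xi$ in $I_j$ by at most $C$. Apply (a) to each $\omega^{(j)}$ on $I_j$, with $q=j+2$ and independent auxiliary randomness. The resulting $N_i$ are iid and independent of $\theta$. The error in $I_j$ exceeds $C(j+2)^5$ with probability at most $e^{-j}$. Apply the Borel--Cantelli lemma and sum over $j\le\log_2n$.
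\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}

In \eqref{eq:X} we have to remove the infinite range of $g$, while $H$ has no moments. We fix a large finite set of words $A$ and record exactly the words outside $A$. Given this record, the remaining fluctuations are bounded. By Proposition~\ref{prop:cond} they can be exchanged for any other such fluctuations with the same covariance. We exchange them for fluctuations which contain independent noise with a density. This noise can hide the long range dependence that is left, so that the new process regenerates exactly.

\subsection{The proof}\label{sec:theproof}

\noindent\textit{Step 1. Removing the linear part of $g$.}
We use H\'ajek's projection
\[
g_1(w)=\sum_{k\in\bZ}\bigl(\bE(g\mid w_k=w)-\bE g\bigr),\qquad w\in\cA .
\]
This function is bounded and centred. Put $\tilde g=g-\bE g-g_1(w_0)$. For every bounded function $\psi$ on $\cA$,
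\begin{equation}\label{eq:orth}
\sum_{k\in\bZ}\Cov(\tilde g,\psi(w_k))=0 .
\end{equation}
Let $\Gamma=\Sigma(\tilde g)$, let $E\subset\bR^{1+d}$ be its range, and let $g^\circ$ be the orthogonal projection of $\tilde g$ on $E$.

By the usual martingale decomposition, $\tilde g$ is the sum of a martingale difference with covariance $\Gamma$ and of $\chi\circ\sigma-\chi$. Here, with $\mathcal F=\sigma(w_i\colon i<0)$,
\[
\chi=\sum_{k<0}\bigl(\tilde g\circ\sigma^k-\bE(\tilde g\circ\sigma^k\mid\mathcal F)\bigr)-\sum_{k\ge0}\bE(\tilde g\circ\sigma^k\mid\mathcal F)
\]
is bounded. So $\tilde g-g^\circ$ has uniformly bounded Birkhoff sums. With $H^\circ=H+g_1+\bE g$, the partial sums of $X_i$ and of
\[
X_i^\circ=H^\circ(w_i)+g^\circ(\sigma^i\mathbf w)
\]
therefore differ by at most $C$. The function $g^\circ$ is centred and H\"older, satisfies \eqref{eq:orth}, and $\Sigma(g^\circ)=\Gamma$ is positive definite on $E$. If $E=\{0\}$, the $X_i^\circ$ are already iid. In that case take $\mathbf w'=\mathbf w$, $y_i=0$, $R_i=0$ and $A=\emptyset$ below.

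\medskip
\noindent\textit{Step 2. Recording the rare words.}
For a finite nonempty $A\subset\cA$, put $\theta_i=w_i$ if $w_i\notin A$, and $\theta_i=*$ otherwise. Let $\bar g(\theta)=\bE(g^\circ\mid\theta)$, defined for all $\theta$ by integrating over the coordinates marked $*$. It is H\"older with the same constant as $g^\circ$, and takes values in $E$.

As $A$ increases to $\cA$, $\bar g\to0$ in $L^2$. Indeed, on any fixed window all $\theta_i$ equal $*$ with probability tending to $1$, and $g^\circ$ is centred. By dominated convergence, $\Gamma_A=\Sigma(g^\circ-\bar g)\to\Gamma$. Fix $A$ so that $\Gamma_A$ is positive definite on $E$.

Let $\bar H(\theta_0)$ be the average of $H^\circ(w_0)$ given $\theta_0$. The function $\psi(w_0)=H^\circ(w_0)-\bar H(\theta_0)$ vanishes outside $A$, so it is bounded. We have
\begin{equation}\label{eq:dec}
X_i^\circ=\bar H(\theta_i)+\bar g(\sigma^i\theta)+\xi_i,\qquad
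\xi_i=\psi(w_i)+(g^\circ-\bar g)\circ\sigma^i ,
\end{equation}
where $\xi_0$ is H\"older and $\bE(\xi_0\mid\theta)=0$. The variables $\psi(w_k)$ are orthogonal to functions of $\theta$. Together with \eqref{eq:orth}, this gives
\begin{equation}\label{eq:cov}
\Sigma(\xi_0)=\Cov\psi(w_0)+\Gamma_A .
\end{equation}

\medskip
\noindent\textit{Step 3. A regenerative model.}
Let $C_1>0$ bound $|g^\circ|$ and $|\Gamma_A|^{1/2}$. It can be chosen to depend only on $C_0$, $\lambda$ and $d$. There is a smooth symmetric probability density $\varrho$ on $E$ such that:
\begin{itemize}
\item $\varrho$ has covariance $\Gamma_A$;
\item $\varrho$ is positive on the closed ball of radius $2C_1$;
\item $\varrho$ is supported in a ball whose radius depends only on $C_1$ and $d$.
\end{itemize}
To construct it, give a small weight to a symmetric bump function which is positive on that ball. Give the remaining weight to a linear image of a fixed bump function, chosen to produce the right covariance.

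Let $\pi_\theta$ have density $y\mapsto\varrho(y-\bar g(\theta))$. Let the density of $\pi_{\theta,r}$ be the infimum of these densities over all sequences which agree with $\theta$ at $|i|\le r$. The mass of $\pi_{\theta,r}$ is at least $1-C\lambda^r$, because $\varrho$ is Lipschitz with compact support. It is also at least $\int\inf_{|z|\le C_1}\varrho(y-z)\,dy>0$. Thus Lemma~\ref{lem:sample} provides $R$ and $\Phi$.

Let $\mathbf w'$ be a copy of $\mathbf w$, with record $\theta'$. Let the $\omega_i$ be iid, uniform on $[0,1]^2$ and independent of $\mathbf w'$. Define
\[
y_i=\Phi(\omega_i,\sigma^i\theta'),\qquad X_i'=H^\circ(w_i')+y_i .
\]
This sequence has two descriptions.

First, $X_i'$ is a function of $\omega_i$ and of the words $w'_j$ with $|j-i|\le R(\omega_i)$. By Lemma~\ref{lem:cuts}, the cuts of $(R(\omega_i))$ split $(w_i',X_i')$ into iid blocks. These cuts are independent of $\mathbf w'$.

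Second, the vectors $e_i=y_i-\bar g(\sigma^i\theta')$ are iid with density $\varrho$ and independent of $\mathbf w'$, and
\begin{equation}\label{eq:dec2}
X_i'=\bar H(\theta'_i)+\bar g(\sigma^i\theta')+\xi'_i,\qquad\xi_i'=\psi(w_i')+e_i .
\end{equation}

Note that $|X_i'-H(w_i')|\le C_2$, where $C_2$ does not depend on $L$. We now fix $L\ge K(C_2+1)$. Since $\bar\tau\ge L/K$, the time coordinate of $X_i'$ is at least $1$. If $\tau$ depends only on $a_0$, then the time coordinates of $g$, $g_1$ and $y_i$ vanish. In that case the time coordinate of $X'_i$ is exactly $\bar\tau(w_i')$.

\medskip
\noindent\textit{Step 4. The coupling.}
Apply Proposition~\ref{prop:cond} to $(\xi_i)$, conditionally on $\theta$. Apply it also to $(\xi_i')$, as a function of the iid sequence $(w_i',e_i)$, conditionally on $\theta'$. By \eqref{eq:cov}, the two Gaussian sequences have the same covariance. Each is independent of its record, so the pairs $(\theta,N)$ and $(\theta',N')$ have \emph{the same joint law}. Glue the two couplings along this pair, using randomness independent of $\cP$.

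Now $\theta=\theta'$, so the first two terms in \eqref{eq:dec} and \eqref{eq:dec2} agree. Put
\[
\Delta_n=\max_{k\le n}\Bigl|\sum_{i=1}^k(X_i-X_i')\Bigr| .
\]
According to the part of Proposition~\ref{prop:cond} that we use,
\begin{equation}\label{eq:Delta}
\|\Delta_n\|_q\le Cq^5\qquad\text{or}\qquad\Delta_n=O\bigl((\log n)^6\bigr)\ \text{ a.s.}
\end{equation}
In addition, for each $i$, either $w_i=w_i'$ or both words lie in $A$.

\medskip
\noindent\textit{Step 5. Return to the original time.}
We define $Z$ as a succession of pieces. The initial piece is the path of $a_0\cdots a_{k_1-1}$, computed with all later letters equal to the reference letter. It is a function of $\cP$. For $i\ge1$, write $X_i'=(l_i,v_i)\in\bR\times\bR^d$. The $i$-th piece has duration $l_i$, follows $\bar V(w_i',u)$ for $u<l_i$, and takes the value $v_i$ at $u=l_i$.

Group the pieces at the positive cuts of Step~3, putting everything before the first cut into cycle $0$. By Lemma~\ref{lem:cuts}, and since $\cP$ is independent of $(\mathbf w',\omega)$, the process $Z$ is cumulative. Its law does not depend on the coupling chosen in Step~4.

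Let $t_i$ be the time at which $S$ starts the word $w_i$, and let $t_i'$ be the time at which $Z$ starts its $i$-th piece. By Lemma~\ref{lem:osc},
\[
|t_i-t_i'|+|S_{t_i}-Z_{t_i'}|\le2\Delta_{i-1}+C .
\]
Suppose that $t=t_i'+u\le n$ with $0\le u<l_i$. Then $i-1\le n$, because all $l_j\ge1$. We claim that
\[
|S_{t_i+u}-S_{t_i}-\bar V(w_i',u)|\le C .
\]
If $w_i=w_i'$, this follows from Lemma~\ref{lem:osc} and (H2), as $u$ exceeds the true duration of $w_i$ by at most $C$. Otherwise $w_i'$ lies in the finite set $A$, so $u\le C$, and (H2) suffices. Finally, $|S_t-S_{t_i+u}|\le K|t_i-t_i'|$. The initial piece is treated in the same way. Hence
\[
\sup_{t\le n}|S_t-Z_t|\le C(\Delta_n+1).
\]
With \eqref{eq:Delta}, this proves (b), and (a) for the measure $\mu_Y$.

\medskip
\noindent\textit{Step 6. The cycles, and other initial laws.}
Let $a'$ consist of $(a_k)_{k<k_1}$ followed by $w_1'w_2'\cdots$. It has the same law as $a$. For the map \eqref{eq:LSV}, let $x'$ be the point with this itinerary. Each piece of $Z$ differs by at most $C$, in duration and in path, from the corresponding piece of the orbit of $a'$. So a cycle with $\nu_j$ letters differs from that orbit by at most $C\nu_j$. The number of words in a cycle is independent of the words. This number, the length of a word and $k_1$ all have exponential moments, and therefore so does $\nu_j$. This proves (c), except for the tail of $\ell_1$.

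Now let $a$ have a law which is absolutely continuous with respect to the stationary one. Its density is an $L^1$ limit of functions of $\cP,w_1,\dots,w_k$. So the total variation distance between the laws of $(w_i)_{i>k}$ under the two measures tends to $0$ as $k\to\infty$. This is equivalent to the existence of a coupling in which the two sequences of words eventually agree \cite[Ch.~4]{Thor}. By Lemma~\ref{lem:osc} and (H2), the two processes $S$ then differ by a random bounded amount. Starting at a random finite time before or after a visit to $Y$ also changes $S$ by a random bounded amount. This completes the proof of (a).

\subsection{The length of a cycle}

We return to the map \eqref{eq:LSV}. Let $\phi\ge0$ be a bounded function of finitely many letters. We compute the almost sure limit of its averages along $a'$ in two ways, by the ergodic theorem and by the law of large numbers for cycles. This gives
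\begin{equation}\label{eq:kac}
\bE\sum_{k\text{ in cycle }1}\phi(\sigma^ka')=\bE(\nu_1)\,\bE\phi(a).
\end{equation}
Call an excursion \emph{long} if it lasts more than $s=t/(\log t)^3$. By (H1), two given excursions are both long with probability at most $e^K\mu_Y(\tau>s)^2$. By \eqref{eq:kac} and \eqref{eq:tail}, the expected number of pairs of long excursions in cycle $1$ is at most
\[
C(\log t)^2\mu_Y(\tau>s)^2+\bE\bigl(\nu_1^2\mathbf 1_{\{\nu_1>(\log t)^2\}}\bigr)=o(t^{-1/\gamma}).
\]
So outside an event of probability $o(t^{-1/\gamma})$, the length $\ell_1$ exceeds the longest excursion of the cycle by at most $t/\log t$. By \eqref{eq:kac} and Bonferroni's inequality, uniformly in $u\in[t/2,t]$, the longest excursion exceeds $u$ with probability $\bE(\nu_1)\mu_Y(\tau>u)+o(t^{-1/\gamma})$. Hence $\bP(\ell_1>t)\sim\bE(\nu_1)\mu_Y(\tau>t)$, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Proofs of the corollaries}

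\begin{proof}[Proof of Corollary~\ref{cor:reward}]
Along an excursion, $f^j(x)\le C(\tau-j)^{-1/\gamma}$ for $0\le j<\tau$. Since $\gamma<1$ and $\varphi$ is Lipschitz, $|S_u-\varphi(0)u|\le C$ for $u\le\tau$. By Theorem~\ref{thm:main}(c),
\begin{equation}\label{eq:linear}
|\zeta_j(u)-\varphi(0)u|\le C\nu_j,\qquad u=0,\dots,\ell_j .
\end{equation}
Thus $|\eta_j|\le C\nu_j$. Since $\nu_j=O(\log j)$ almost surely, the incomplete cycle is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pers}]
Let $W_j=Z_{T_j}$, $j\ge0$. This is a random walk, and it is centred by Theorem~\ref{thm:main}(a) and the ergodic theorem. Also $\bE|W_0|<\infty$, by H\"older's inequality, because $\nu_0$ has an exponential moment and $\tau\in L^r$ for some $r>1$.

By \eqref{eq:linear} and the tail of $\ell_1$, the steps are attracted to the normal law if $\gamma\le1/2$. If $\gamma>1/2$, they are attracted to the stable law of index $1/\gamma$ whose jumps have the sign of $\varphi(0)$. In all cases $\bP(W_j>W_0)\to\beta$.

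Let $e_x$ be the first $j$ with $W_j-W_0>x$. By the Spitzer--Rogozin theorem \cite[Sec.~8.9]{BGT}, $\bP(e_0>j)=j^{-\beta+o(1)}$. The expected number of ladder steps needed to exceed $x\ge0$ is at most $C(1+x)$. So Wald's identity gives
\begin{equation}\label{eq:wald}
\bP(e_x>j)\le j^{-1}\bE\min\{e_x,j\}\le C(1+x)\,j^{-1}\bE\min\{e_0,j\}=(1+x)j^{-\beta+o(1)} .
\end{equation}

Let $b=(\log n)^6$ and $J=[\delta n]$, where $\delta>0$ is a small constant. Use Theorem~\ref{thm:main}(b) with $q=2\log n$. Outside an event of probability $O(n^{-2})$, which we discard,
\[
\max_{k\le n}|S_k-Z_k|\le C(\log n)^5,\qquad\max_{j\le n}\nu_j\le C\log n,\qquad\sum_{j\le J}\nu_j\le2\delta n\,\bE\nu_1 .
\]

\emph{Lower bound.} By \eqref{eq:linear}, inside a cycle $Z$ exceeds the larger of its two end values by at most $C\nu_j$. If $\ell_0\le C$ and $e_0>n$, it follows that $\max_{k\le n}S_k\le b$ for large $n$. These two events are independent, and together they have probability $n^{-\beta+o(1)}$.

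\emph{Upper bound.} Suppose that $\max_{k\le n}S_k\le b$, so that $\max_{k\le n}Z_k\le2b$. If $T_J\le n$, then $e_{2b+|W_0|}>J$. By \eqref{eq:wald}, this has probability at most $n^{-\beta+o(1)}$.

If $T_J>n$ and $\delta$ is small, then \eqref{eq:linear} gives $|Z_n-\varphi(0)n|\le|\varphi(0)|n/2$. This is impossible for large $n$ when $\varphi(0)>0$. When $\varphi(0)<0$, it forces the walk to go below $-|\varphi(0)|n/4$, within $J$ steps, before it exceeds $2b$. Stop the walk when it leaves the interval between these two levels, or at step $J$. Its upward steps are at most $C\nu_j$, so the positive part of the stopped value has mean $O(b)$. By optional stopping, the same is true of the negative part. So this event has probability $O(b/n)$, which is negligible as $\beta<1$.
\end{proof}

\section{Nonuniformly expanding and hyperbolic systems}\label{sec:gen}

\subsection{The general statement}

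Sections~\ref{sec:red} and~\ref{sec:gauss}, together with Subsection~\ref{sec:theproof}, prove the following.

\begin{thm}\label{thm:gen}
Let $a=(a_k)_{k\in\bZ}$ be a stationary sequence in a finite or countable alphabet, and let $\tau$ and $V$ satisfy (H1)--(H3). Let $(S_t)_{t\ge0}$ be the concatenation of the paths $V(\sigma^ka,\cdot)$, $k\ge0$, with durations $\tau(\sigma^ka)$. There is a cumulative process $Z$ such that:
\begin{enumerate}[label=(\alph*)]
\item $S$ and $Z$ can be coupled so that $S_t=Z_t+O((\log t)^6)$ almost surely. The same holds under any law of $a$ which is absolutely continuous with respect to the stationary one.
\item For $n\ge2$ and $q\ge\max\{2,\log n\}$, they can be coupled so that $\|\sup_{t\le n}|S_t-Z_t|\|_q\le Cq^5$.
\item The cycles of $Z$ correspond to consecutive blocks of $\nu_j$ letters in a copy $a'$ of $a$, and each $\nu_j$ has an exponential moment. The duration and the path of a cycle differ by at most $C\nu_j$ from those of its block. The durations are equal if $\tau$ depends only on $a_0$.
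\end{enumerate}
\end{thm}

It is enough to check (H1)--(H3) on an invariant set of itineraries of full measure. Such a set is dense, since all cylinders have positive measure, and $p$, $\tau$ and $V$ extend by continuity.

\subsection{Maps modelled by Young towers}

Let $f$ be a map of a bounded metric space which is nonuniformly expanding in the sense of \cite[Sec.~5.1]{CDKM1}, or nonuniformly hyperbolic in the sense of \cite[Sec.~2.1.1]{CDKM3}. These are the systems modelled by Young towers \cite{Y98,Y99}. We use only the assumptions on the inducing scheme $F=f^\tau\colon Y\to Y$ and on its invariant probability measure $\mu_Y$. Integrability of $\tau$ is replaced by
\[
\int\tau^\eps\,d\mu_Y<\infty\quad\text{for some }\eps>0 .
\]
Let $\varphi$ be H\"older continuous with values in $\bR^d$, and let $a$ be the itinerary in the natural extension of $F$.

Condition (H1) is the full branch Gibbs--Markov property of $F$, or of its quotient along stable leaves. Condition (H2) holds because $\varphi$ is bounded. If the itineraries of $x$ and $x'$ agree for $|i|\le r$, the expansion and contraction assumptions give
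\begin{equation}\label{eq:close}
\operatorname{dist}(f^jx,f^jx')\le C\lambda_0^r,\qquad0\le j\le\tau(x),
\end{equation}
for some $\lambda_0<1$. Hence (H3) holds with $D=C\tau$, and Theorem~\ref{thm:gen} applies to the Birkhoff sums of $\varphi$, with integer cycle lengths. No mixing or nondegeneracy assumption is needed, and the invariant measure of $f$ may be infinite. Invertible examples include the intermittent baker's maps and the Bunimovich flowers discussed in \cite{CDKM3}.

\subsection{The Lorentz flow}

Consider a planar periodic Lorentz gas with disjoint $C^3$ scatterers of positive curvature. The horizon may be finite or infinite. A particle starts according to the Liouville measure in one cell and moves with unit speed. Let $Q_t\in\bR^2$ be its position at time $t$.

\begin{cor}\label{cor:lorentz}
There is a cumulative process $Z$, and a coupling, such that $Q_t=Z_t+O((\log t)^6)$ almost surely.
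\end{cor}

\begin{proof}
By Young \cite{Y98} and Chernov \cite{Ch}, the collision map is modelled by a Young tower whose return time $R$ has an exponential tail. This gives (H1), and \eqref{eq:close} for $j\le R$. Let $\tau(a)$ be the total flight time until the return, and let $V(a,\cdot)$ be the displacement during this time. Flight times are bounded below and the speed is $1$, so (H2) holds.

Two points with the same first letter hit the same scatterers in the plane until they return. If their itineraries agree for $|i|\le r$, then by \eqref{eq:close} their collision points are within $C\lambda_0^r$ of each other. So their total flight times, and their paths, differ by at most $CR\lambda_0^r$. Thus (H3) holds with $D=CR$.

Finally, the Liouville measure is obtained by flowing, for a finite random time, a point whose law is absolutely continuous with respect to $\mu_Y$. The result follows from Theorem~\ref{thm:gen}(a).
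\end{proof}

\end{document}
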